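\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}

\begin{document}

\title[Lexicographic Gr\"obner bases of smooth polytopes]{Smooth polytopes without quadratic lexicographic or reverse lexicographic Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sturmfels asked whether the ideal of a smooth, projectively normal toric variety has a quadratic Gr\"obner basis. We show that the answer is negative for lexicographic and reverse lexicographic orders. For every $c$ there is a smooth normal lattice polytope $P$ such that none of $P,2P,\ldots,cP$ has a quadratic Gr\"obner basis of either kind, however the variables are ordered. The same holds for every order which mixes the two rules variable by variable. The examples are obtained by truncating disjoint faces of products of dilated simplices, and the faces are supplied by structural Ramsey theory. The question for arbitrary term orders is not settled here.
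\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quadratic Gr\"obner basis of a toric ideal is a straightening rule. It brings any sum of lattice points to a canonical form by rewriting two summands at a time. Sturmfels conjectured that the ideal of a smooth, projectively normal toric variety is generated by quadrics, and suggested that it might even have a quadratic Gr\"obner basis \cite[Conjecture 2.9 and after]{St}; see also \cite{HP, Br, HPPS}. There is a good deal of evidence. Such bases exist for smooth $3\times3$ transportation polytopes \cite{HP}, for all sufficiently large dilates of any fixed lattice polytope \cite{ERT}, and, by recent work of Corey and Payne, for all smooth reflexive polytopes of dimension at most nine \cite{CP}.

In this paper we consider the \textbf{signed lexicographic orders} of Definition \ref{signed}. They include the lexicographic and the reverse lexicographic order for every ordering of the variables. Our main result is that \textbf{smoothness does not guarantee a quadratic Gr\"obner basis of this kind, even after a fixed dilation}.

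\begin{theorem}\label{main}
For every integer $c\geq1$ there is a smooth normal lattice polytope $P$ such that none of the toric ideals of $P,2P,\ldots,cP$ has a quadratic Gr\"obner basis with respect to a signed lexicographic order.
\end{theorem}

\textit{Theorem \ref{main} falls short of a full answer to the question of Sturmfels.} It says nothing about other term orders, such as sorting orders. The polytopes come from a Ramsey theorem and are very large.

Without smoothness, obstructions are known. There are Koszul toric rings with no quadratic Gr\"obner basis \cite{OH}, and there are matroid base polytopes with none \cite{BCLLM, DFMR}. Sakamoto \cite{Sa} found a cut ideal with a quadratic Gr\"obner basis but no lexicographic or reverse lexicographic one. For smooth polytopes, the closest negative result we know is \cite[Proposition 4.1]{CP}: two smooth transportation polytopes have no flag triangulation among the regular unimodular ones refining their facet dicings. We know of no earlier smooth polytope for which all lexicographic and reverse lexicographic orders were ruled out.

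The proof uses a polytope with many truncated faces. Ramsey theory finds a face that the order ignores on lattice points far from it. Near this face we build a standard monomial in which most factors cannot spare a coordinate. We then add one factor that needs a coordinate from one of them. The transfer improves the monomial, but it requires a third factor.

The paper is organized as follows. In Section \ref{sec:def} we define the orders and the polytopes. In Section \ref{sec:hom} we pass to a homogeneous order on an infinite ground set and describe it away from the truncated face. Section \ref{sec:light} gives the bounds we need near the face. In Section \ref{sec:proof} we prove Theorem \ref{main}. The Ramsey argument is independent of the rest and is given in Section \ref{sec:app}.

\section{Definitions and Preliminaries}\label{sec:def}

\subsection{Toric ideals and their term orders.}
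A lattice polytope $P$ is \textbf{smooth} if the primitive edge directions at each vertex form a lattice basis. It is \textbf{normal} if every lattice point of $kP$ is a sum of $k$ lattice points of $P$. Its toric ideal $I_P$ lives in the polynomial ring with one variable for each lattice point of $P$. It is spanned by the differences of two monomials of equal degree whose lattice points have the same sum.

\begin{definition}\label{signed}
A \textbf{signed lexicographic order} on a set $A$ consists of a total order on $A$, called \textbf{domination}, and a sign $\epsilon(u)=\pm1$ for each $u\in A$. A nonzero finite formal sum $\sum c_u[u]$ with $c_u\in\Z$ is positive if $c_u\epsilon(u)>0$ for the dominant element $u$ of its support. This makes the formal sums a totally ordered group.
\end{definition}

If $A$ is the set of lattice points of $P$, we obtain a term order by comparing degrees first and exponent vectors second. It is lexicographic when all signs are $+1$, and reverse lexicographic when all signs are $-1$.

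\begin{definition}
The \textbf{weight} of a decomposition $x=y_1+\cdots+y_k$, $y_i\in A$, is $[y_1]+\cdots+[y_k]$. The decomposition is \textbf{optimal} if it has the least weight among the decompositions of $x$ into $k$ summands. It is \textbf{stable} if any two of its summands form an optimal decomposition of their sum.
\end{definition}

Optimal decompositions correspond to standard monomials, and they are stable. The ideal $I_P$ has a quadratic Gr\"obner basis for the given order if and only if every stable decomposition is optimal. This property passes to the faces of $P$.

\subsection{Box polytopes.}
Our polytopes come from truncating faces at lattice distance one, a standard way of producing smooth polytopes; see \cite{Br}.

\begin{definition}
Let $V=V_1\sqcup\cdots\sqcup V_N$ be a finite set. The elements of $V_i$ are the \textbf{points of sort} $i$. Consider a family of subsets $L\subset V$, called \textbf{boxes}, with $\emptyset\neq L\cap V_i\neq V_i$ for all $i$, such that any two boxes are disjoint in at least two sorts. Write $x(S)=\sum_{p\in S}x_p$. The \textbf{box polytope} of the family is
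$$P=\{x\in\R_{\geq0}^V \mid x(V_i)=2 \text{ for all } i,\ \ x(V\setminus L)\geq1 \text{ for all boxes } L\}.$$
\end{definition}

\begin{proposition}\label{smooth}
Every box polytope is a smooth normal lattice polytope.
\end{proposition}

\begin{proof}
Omitting the box inequalities gives a product $Q$ of twice dilated unimodular simplices, which is smooth and normal. Let $h_L(x)=x(V\setminus L)$. This function is even at the vertices of $Q$ and changes by $0$ or $\pm2$ along an edge. For distinct boxes, $h_L+h_{L'}\geq4$ on $Q$. Thus a vertex of $P$ is of one of two kinds. It may be a vertex of $Q$ with all $h_L\geq2$, and then its tangent cone is unchanged. Otherwise it is the midpoint of an edge leading from a vertex $v$ with $h_L(v)=0$ to a vertex with $h_L=2$. In this case use the $x_p$ with $v_p=0$ as lattice coordinates, and let $x_q$ be the one that grows along the edge. Then $q\notin L$, and the tight inequalities are $x_p\geq0$ for $p\neq q$ and $\sum_{p\notin L}x_p\geq1$. Their normals form a lattice basis.

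For normality, view the lattice points of $Q$ as multisets, and call one bad if it is contained in a box. Passing between bad multisets in different boxes requires replacing at least four elements. Write a lattice point of $kP$ as a sum of $k$ lattice points of $Q$ with as few bad summands as possible. Suppose a summand $y$ is contained in $L$. Then another summand $y'$ has $h_L(y')\geq2$. Exchange an element $b\notin L$ of $y'$ with an element of $y$ of the same sort. This makes $y$ good. By minimality, $y'$ was good and is now contained in a box $L_b$. Hence $b\notin L_b$, and $b$ occurs only once in $y'$. So $y'$ has a second element $b'\notin L$, to which the same reasoning applies. The two modifications of $y'$ are at most two replacements apart, so $L_b=L_{b'}$. But the second one contains $b$, a contradiction.
\end{proof}

\section{Homogeneous orders and their free parts}\label{sec:hom}

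Fix $c\geq1$, and set $m=2c$ and $N=256m^5+11$. Let $\Omega=\Omega_1\sqcup\cdots\sqcup\Omega_N$, where each $\Omega_i$ is a copy of the ordered set $\Q$. Color the points black and white so that both colors are dense in every sort. The black points play the role of a single box.

\begin{definition}
A \textbf{part} is a subset of $\Omega$ with $m$ points of each sort and at least $c$ white points. A subset of $\Omega$ is \textbf{free} if there are at least two sorts in which it has no black point. A decomposition of a finite subset of $\Omega$ is a partition of it into parts.
\end{definition}

Note that every free set with $m$ points of each sort is a part.

\begin{definition}
A signed lexicographic order on the set of parts is \textbf{homogeneous} if the following hold.

(H1) Let $U\subset\Omega$ be finite, and let $g:U\to\Omega$ be an injection preserving the sorts and their orders. Suppose that $g$ preserves colors, or that $U$ and $g(U)$ are both free. Then $g$ preserves signs and domination among the parts contained in $U$.

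(H2) Every stable decomposition is optimal.
\end{definition}

We postpone the proof of the next theorem to Section \ref{sec:app}.

\begin{theorem}\label{ramsey}
Suppose that, for every box polytope $P$ with $N$ sorts, $I_{cP}$ has a quadratic Gr\"obner basis for some signed lexicographic order. Then a homogeneous order exists.
\end{theorem}

From here until the end of Section \ref{sec:proof} we fix a homogeneous order, aiming at a contradiction. By (H1) all free parts have the same sign, and we speak of the \textbf{positive case} and the \textbf{negative case} accordingly. The $j$th smallest point of sort $i$ in a part is said to occupy \textbf{slot} $(i,j)$. The following lemma is a variant of the lexicographic Ramsey theorem of Fishburn and Graham \cite{FG}.

\begin{lemma}\label{lex}
One can order the slots, and let each slot prefer either smaller or larger points, so that the following holds. If $u\neq v$ are parts and $u\cup v$ is free, then $[u]<[v]$ if and only if $u$ is preferred in the first slot where they differ. The same is true of any two free parts that differ in the very first slot.
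\end{lemma}

\begin{proof}
Identify the white points of each sort with $\Q$. The white parts then form an open convex subset of $\Q^{mN}$. For nearby $u,v$, the order type of the pair depends only on the signs of the coordinates of $v-u$. By (H1), so does the comparison of $[u]$ and $[v]$. Cutting a segment into short steps extends this to all white $u,v$. We obtain a total order on $\Q^{mN}$, compatible with addition, in which positivity depends only on the signs of the coordinates.

For each slot $s$, let $e_s$ be the positive one of the two unit vectors in direction $s$. List the slots so that the $e_s$ decrease. The signs of $e_s-Me_t$ do not depend on $M>0$, so $e_s$ exceeds all multiples of the later vectors. Hence the order is lexicographic, and (H1) gives the first assertion. For the second, compare both parts with a white part whose first slot lies between theirs.
\end{proof}

The slots of a single sort define a lexicographic order on the $m$-subsets of that sort. We call the most preferred $m$-subset of a finite set its \textbf{best subset}.

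\begin{lemma}\label{best}
Fix a sort. After possibly reversing its order, there are integers $0\leq\beta<\alpha\leq m$ such that, for every finite set $U$ of at least $m$ points:

1. The best subset of $U$ consists of its $\alpha$ smallest and $m-\alpha$ largest points.

2. Among the slots $\beta+1,\ldots,\alpha$, slot $\alpha$ comes first, and it prefers smaller points.

3. An $m$-subset agreeing with the best subset in all slots that come before slot $\alpha$ contains the $\beta$ smallest and $m-\alpha$ largest points of $U$. If it also agrees in slot $\alpha$, it is the best subset.
\end{lemma}

\begin{proof}
Optimize the slots one at a time, in order. At each step the remaining candidates are the subsets containing the $b$ smallest and $m-b'$ largest points, where initially $(b,b')=(0,m)$. A slot $j$ outside $(b,b']$ changes nothing. A slot $j\in(b,b']$ replaces $b$ by $j$ if it prefers smaller points, and $b'$ by $j-1$ otherwise. The process ends with $b=b'$. Reversing the order if necessary, we may assume that the last change raises $b$ from $\beta$ to $\alpha$. All three statements follow.
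\end{proof}

Let the very first slot be $(\ell,j)$, with $\Omega_\ell$ oriented so that this slot prefers smaller points. Orient every other sort $i$ as in Lemma \ref{best}, with parameters $\alpha_i,\beta_i$, and call $(i,\alpha_i)$ its \textbf{guard}. A \textbf{gap} of a part in a given sort is one of the $m+1$ open intervals cut out by its points.

\begin{lemma}\label{pair}
Let $\{y,w\}$ be an optimal decomposition of a free set, with $y$ dominating $w$. Let $a$ be the point of $y$ in the first slot. Set $\nu=0$ in the negative case and $\nu=j$ in the positive case.

1. In each sort $i\neq\ell$, the part $y$ is the best subset of $y\cup w$. In the negative case this also holds in sort $\ell$.

2. In sort $\ell$, the part $y$ is best among the subsets of $y\cup w$ with $a$ in slot $j$. Exactly $\nu$ points of $w$ lie below $a$. They lie in a single gap of $y$, and so do the points of $w$ above $a$.
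\end{lemma}

\begin{proof}
In the negative case, the most preferred part in $y\cup w$ dominates all the others, so it belongs to the optimal decomposition. Hence $y$ is best in every sort, and it contains the $j$ smallest points of sort $\ell$.

In the positive case, the dominant member of a pair is the one with the larger point in the first slot. The optimal decomposition makes this member as preferred as possible. Its first slot holds at least the $(2j)$th smallest point of sort $\ell$, with equality exactly when each member has $j$ of the $2j$ smallest points. Subject to this, $y$ is unconstrained. The statement on gaps follows from the proof of Lemma \ref{best}, applied below $a$ and above $a$ separately.
\end{proof}

Take the optimal decomposition of a white set with $km$ points of each sort, and list its members with the dominant one first. Call any sequence of $k$ parts with this order type a \textbf{chain}. By (H1) and (H2), \textit{a chain in which any two members have free union is optimal}. Chains can be built one sort at a time. In each sort we may prescribe the points of one member, or of two members in the relative position of an optimal pair. By density we may also prescribe the colors of all remaining points.

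\section{Light parts and their patterns}\label{sec:light}

We have no description of the order on parts that are not free. The next lemma bounds their weights from below, by scattering their black points along a chain.

\begin{lemma}\label{replace}
Let $K$ be a set of three sorts other than $\ell$. Let $u$ and $u^*$ be parts that agree outside $K$. Suppose that in each sort of $K$ the part $u^*$ is white and is the best subset of $u\cup u^*$. Then $[u]\geq[u^*]$.
\end{lemma}

\begin{proof}
Assume $u\neq u^*$, and let $K=\{i_1,i_2,i_3\}$. In sort $i_t$, the points of $u\setminus u^*$ lie in the gap of $u^*$ following its $\alpha_{i_t}$th point. Complete them to an $m$-set $W_t$ using white points of this gap. Choose a chain $u^*,w_1,w_2,w_3$ in which $w_t$ equals $W_t$ in sort $i_t$ and is white in all other sorts. Any two members have free union, so the chain is optimal.

In sort $i_t$, replace the points of $u\setminus u^*$ in $w_t$ by those of $u^*\setminus u$, and call the result $w_t'$. Then $u,w_1',w_2',w_3'$ decompose the same set, so
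$$[u]-[u^*]+\sum_{t=1}^3([w_t']-[w_t])>0.$$
The parts $w_t$ and $w_t'$ are free and have the same first slot. By Lemma \ref{lex}, $u^*$ dominates both. The sign of the sum is therefore that of $[u]-[u^*]$.
\end{proof}

In particular, for every part $v$ there is a free part $v^*$ with the same points of sort $\ell$ and with $[v]\geq[v^*]$.

\begin{definition}
Fix a black point $a\in\Omega_\ell$. A \textbf{pivot} is a free part with $a$ in the first slot. A part not containing $a$ is \textbf{light} if all pivots dominate it, and \textbf{heavy} if it dominates all pivots.
\end{definition}

\begin{lemma}\label{light}
Let $v$ be a part not containing $a$.

1. The part $v$ is either light or heavy.

2. If $v$ is free and has exactly $\nu$ points below $a$, then it is light.

3. In the positive case all parts have positive sign, and if $v$ is light, then it has at least $j$ points below $a$.

4. In the negative case, if $v$ is heavy and has no point below $a$, then it has positive sign.
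\end{lemma}

\begin{proof}
Suppose $v$ dominates a pivot $y$. Replace $a$ in $y$ by a nearby black point, on the side which makes the resulting part $y'$ dominate all pivots. Such a side exists by Lemma \ref{lex}. By (H1), $v$ dominates $y'$. This proves 1, and 2 follows directly from Lemma \ref{lex}.

In the positive case, every part $u$ satisfies $[u]\geq[u^*]>0$. If $v$ has fewer than $j$ points below $a$, then $v^*$ is heavy by Lemma \ref{lex}, and hence so is $v$. For 4, the part $v^*$ is light by 2. If $v$ had negative sign, then $[v]\geq[v^*]$ would make $v$ light as well.
\end{proof}

Among the sorts other than $\ell$, call the six with the earliest guards \textbf{keys}. Call the remaining $N-7$ \textbf{test sorts}.

\begin{definition}
A \textbf{pattern} $p$ assigns an integer $0\leq p_i\leq m$ to each test sort $i$. Its \textbf{size} is $\sum p_i$, and its \textbf{width} is the number of nonzero $p_i$. A part \textbf{has pattern} $p$ if it avoids $a$, has exactly $\nu$ points below $a$, and its white points are precisely its $p_i$ smallest points in each test sort $i$. The pattern is \textbf{light} if some light part has it.
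\end{definition}

By (H1), applied to maps fixing $a$, all parts with a light pattern are light. A light pattern has size at least $c\geq1$. By Lemma \ref{light}, every pattern with two entries equal to $m$ is light.

\begin{lemma}\label{patterns}
Let $k=32m^2$. There are a set $I$ of test sorts, integers $1\leq\phi\leq\mu\leq2m$, and light patterns $p^0,p^1,\ldots,p^k$ with disjoint supports in $I$, such that:

1. The pattern $p^0$ has four nonzero entries, all equal to $m$.

2. The patterns $p^1,\ldots,p^k$ have size $\mu$ and width $\phi$.

3. Every light pattern supported in $I$ has size at least $\mu$. If its size is $\mu$, its width is at most $\phi$.
\end{lemma}

\begin{proof}
Choose $4m^2k$ light patterns in succession. At each step consider those supported on unused test sorts, and take one of least size and, subject to this, of greatest width. Each choice has size at most $2m$. At most $8m^3k=N-11$ sorts are used in all, so four test sorts remain to support $p^0$.

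The pair $(\text{size},-\text{width})$ is lexicographically nondecreasing along the sequence and takes at most $4m^2$ values. Hence it is constant on $k$ consecutive choices. Let these be $p^1,\ldots,p^k$, and let $I$ be the set of test sorts that were unused just before $p^1$ was chosen.
\end{proof}

\section{A stable decomposition that is not optimal}\label{sec:proof}

Take the points of sort $\ell$ of a chain of length $k+2$. Choose them all black, with $a$ in the first slot of the first member. Let $Y$ be the set of $m$ points of that member. Use the points of the other $k+1$ members to form disjoint parts $w_0,\ldots,w_k$ with patterns $p^0,\ldots,p^k$. Do this so that in each test sort all white points of
$$R=w_0\cup\cdots\cup w_k$$
precede all its black points. Let $\D$ be the optimal decomposition of $R$.

\begin{lemma}\label{tight}
Every member of $\D$ is light and has a pattern supported in $I$. Some member $w$ has exactly $\mu$ white points, and no other member has a white point in a sort where $w$ has one.
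\end{lemma}

\begin{proof}
The parts $w_t$ are light. By Lemma \ref{light}, a heavy part contained in $R$ has positive sign, and it dominates all light parts. So $\D$ has no heavy member. In the negative case $R$ has no point below $a$. In the positive case it has $(k+1)j$ such points, and each member of $\D$ has at least $j$. Thus each member has exactly $\nu$, and by the arrangement of the colors it has a pattern supported in $I$.

There are $k\mu+4m$ white points, and each of the $k+1$ members has at least $\mu$. Hence at most $4m$ members have more than $\mu$, and together these have at most $4m\mu+4m\leq12m^2$ white points. The widths of all members therefore sum to at most $(k+1)\phi+12m^2$.

On the other hand, exactly $k\phi+4$ sorts contain white points. If $n_i$ members have white points in such a sort $i$, we get $\sum(n_i-1)\leq\phi+12m^2\leq14m^2$. So at most $28m^2$ members have a white point in a sort with $n_i\geq2$. Since $k+1>28m^2+4m$, the required member exists.
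\end{proof}

Fix such a $w$. Among the sorts in which $w$ has white points, let $d$ be the one with the latest guard. Choose a part $y$, disjoint from $R$, as follows.
\begin{itemize}
\item It is white in the six keys and black in all other sorts.
\item In sort $\ell$ it equals $Y$.
\item In each sort other than $\ell$ and $d$, it is the best subset of $y\cup R$.
\item In sort $d$, the points occur in this order: $\beta_d$ points of $y$, the white points of $R$, then $\alpha_d-\beta_d$ points of $y$, the black points of $R$, and finally $m-\alpha_d$ points of $y$.
\end{itemize}
Then $y$ is a pivot. In sort $d$ it is the best subset of the black points of $y\cup R$. By Lemmas \ref{pair} and \ref{tight}, for every $z\in\D$ the pair $(y,z)$ has, in sort $\ell$, the order type of an optimal pair.

\begin{proposition}\label{notopt}
The decomposition $\{y\}\cup\D$ is not optimal.
\end{proposition}

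\begin{proof}
Let $e$ be a white point of $R$ of sort $d$, and let $f$ be the point of $y$ in the guard of $d$. Replacing $f$ by $e$ turns $y$ into a pivot $y'$. By Lemmas \ref{lex} and \ref{best}, $[y']<[y]$.

Replace $e$ by $f$ in the part $w_t$ containing $e$. If $t=0$, the result is still white in three sorts. If $t\neq0$, also exchange the points of $w_t$ and $w_0$ in two of the four sorts where $w_0$ is white. In either case the modified sets are free parts, and their points of sort $\ell$ are unchanged. So they are light. We have decomposed $y\cup R$ into $y'$ and light parts. Both $y$ and $y'$ dominate all light parts, so this decomposition has smaller weight than $\{y\}\cup\D$.
\end{proof}

\begin{proposition}\label{stable}
The decomposition $\{y\}\cup\D$ is stable.
\end{proposition}

\begin{proof}
The pairs within $\D$ are optimal. Suppose that for some $z\in\D$ the set $y\cup z$ has a decomposition $\{u,v\}$ with
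\begin{equation}\label{better}
[u]+[v]<[y]+[z].
\end{equation}
The four parts are distinct, and $y$ dominates $z$.

Let $K$ consist of three keys. For a part $q\subset y\cup z$, let $q^*$ be obtained by replacing its points in the sorts of $K$ by those of $y$. Then $q^*\cup y$ is free, and Lemmas \ref{replace} and \ref{lex} give
\begin{equation}\label{star}
[q]<[y]\quad\Longrightarrow\quad q^* \text{ is preferred to } y \text{ in the first slot where they differ.}
\end{equation}

\textbf{Claim 1.} After possibly interchanging $u$ and $v$, we have $[u]<[y]$, the first slot of $u$ holds $a$, the part $v$ has exactly $\nu$ points below $a$, and $v$ is dominated by $u$ or by $y$.

In the negative case, \eqref{better} shows that the dominant one of the four parts is not $y$. So it is $u$, say, and $u$ has negative sign. Hence $[u]<[y]$. Since $y$ is best in sort $\ell$, \eqref{star} puts $a$ in the first slot of $u$. Thus $u$ contains all points below $a$.

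In the positive case all signs are positive, so \eqref{better} forces $y$ to dominate $u$ and $v$. Let $u$ be the one containing $a$. Then $v$ is light, so it has at least $j$ points below $a$. By \eqref{star}, the first slot of $u$ holds a point at most $a$, so $u$ has at least $j-1$ points below $a$. There are only $2j-1$ such points, so both bounds are attained. This proves Claim 1.

\smallskip

\textbf{Claim 2.} We have $z=w$, the part $u$ contains a white point of sort $d$, and $u$ agrees with $y$ in all slots that come before the guard of $d$.

Let the first slot where $u^*$ and $y$ differ belong to sort $i$. By \eqref{star}, $u^*$ is preferred to $y$ as a subset of that sort. By the choice of $y$, this rules out $i\notin\{\ell,d\}$. Claim 1 and Lemma \ref{pair} rule out $i=\ell$. So $i=d$. As $y$ is best among the black subsets, $u$ contains a white point of sort $d$. All such points belong to $w$, so $z=w$.

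By Lemma \ref{best}, in the slots of sort $d$ that come before its guard, $y$ agrees with the best subset of $y\cup w$. So the first difference cannot occur before that guard. This proves the agreement outside $K$. Repeating the argument with the other three keys proves Claim 2.

\smallskip

The keys have guards earlier than that of $d$. So do the other sorts in which $w$ has white points. By Claim 2 and Lemma \ref{best}, $u=y$ and $v=w$ in all these sorts. In particular $u$ is a pivot, and so $v$ is light by Claim 1 and Lemma \ref{light}.

In sort $d$, Lemma \ref{best} shows that $u$ contains the $\beta_d$ smallest points. Hence the white points of $v$ precede its black points. There are fewer of them than in $w$. In every remaining sort, all of $y\cup w$ is black. Thus $v$ has a light pattern supported in $I$ of size less than $\mu$, contradicting Lemma \ref{patterns}.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.}
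Propositions \ref{notopt} and \ref{stable} contradict (H2), so no homogeneous order exists. By Theorem \ref{ramsey}, for each $c$ there is a box polytope $P_c$ such that $I_{cP_c}$ has no quadratic Gr\"obner basis for a signed lexicographic order. By Proposition \ref{smooth}, the product $P=P_1\times\cdots\times P_c$ is smooth and normal. For $1\leq t\leq c$, the dilate $tP$ has a face isomorphic to $tP_t$. Therefore $I_{tP}$ has no such basis either.
\qed

\section{Appendix}\label{sec:app}

We now prove Theorem \ref{ramsey}. We work with finite structures carrying relations and partial functions. A substructure must be closed under the functions, and a copy of $A$ is a substructure isomorphic to $A$. The free amalgam of two structures over a common substructure is their union, with no further identifications, relations or function values. We use the following theorem of Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il.

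\begin{theorem}[\cite{EHN}]\label{ehn}
Let $\K$ be a class of finite structures closed under isomorphism, substructures and free amalgamation. For any linearly ordered members $A,B$ of $\K$ and any $r$, there is a linearly ordered member $C$ of $\K$ with the following property. For every $r$-labeling of the ordered copies of $A$ in $C$, there is an ordered copy of $B$ in which all copies of $A$ have the same label.
\end{theorem}

By iteration, the conclusion can be had for finitely many structures $A$ at once.

\medskip

\noindent\textit{Proof of Theorem \ref{ramsey}.}
Each instance of (H1), of (H2) and of the order axioms involves finitely many parts. By compactness it suffices to satisfy these conditions within each finite set $F\subset\Omega$. We may assume that $F$ has a black point in every sort. Order $F$ by placing the sorts one after another.

Given a signed lexicographic order, label an ordered set of at most $|F|$ points by recording its parts, their signs and their domination order, all in terms of positions in the set. The number of labels is bounded in terms of $|F|$.

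Apply Theorem \ref{ehn} first to finite sets equipped with sorts and colors. We get a finite ordered set $B$ of this kind such that, for every labeling, $B$ contains a copy of $F$ in which isomorphic subsets have equal labels. Let $b_1,\ldots,b_n$ be the black points of $B$.

Next define a class $\K$. A member consists of points, each having a sort, and of box vertices. It has unary functions $f_1,\ldots,f_n$, defined exactly on the box vertices. For a box vertex $\lambda$, the values $f_t(\lambda)$ are distinct points, and $f_t(\lambda)$ has the sort of $b_t$. These points form the box of $\lambda$. We require that any $N-1$ points of distinct sorts lie in the box of at most one box vertex. A further partial function sends such a tuple to that vertex, and is defined exactly when the vertex exists.

The class $\K$ is closed under substructures. In a free amalgam of $A_1$ and $A_2$ over $A_0$, each box lies in $A_1$ or in $A_2$. If a tuple as above lies in a box of $A_1$ and in a box of $A_2$, then it lies in $A_0$. Both box vertices then belong to $A_0$, and so they coincide. Thus $\K$ is closed under free amalgamation.

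Let $B^+\in\K$ consist of the points of $B$ and one box vertex, whose box is $\{b_1,\ldots,b_n\}$. The free subsets of $B$ are substructures of $B^+$ without box vertices. Their isomorphism types depend only on sorts and order. Apply Theorem \ref{ehn} to $B^+$ and its free subsets of size at most $|F|$, obtaining $C$. Add to $C$ one new point of each sort, lying in no box. The boxes of $C$ now define a box polytope $P$. By hypothesis, some signed lexicographic order gives a quadratic Gr\"obner basis of $I_{cP}$. Label the subsets of $C$ using this order, taking as parts the sets whose indicator vectors lie in $cP$.

Choose a copy of $B^+$ in which free subsets of the same order type have equal labels. Consider a subset of this copy with $m$ points of each sort. Since the copy is a substructure, the subset misses every other box of $C$ in at least two sorts. Its indicator vector therefore lies in $cP$ exactly when it has at least $c$ white points. So the two meanings of ``part'' agree.

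Inside this copy choose a copy of $F$ in which isomorphic colored subsets have equal labels. Both cases of (H1) hold there. Finally, a decomposition of an indicator vector into lattice points of $cP$ is the same as a partition into parts. Hence (H2) holds as well.
\qed

\end{document}
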